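\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}
\newcommand{\tH}{\tilde H}
\newcommand{\tU}{\tilde U}
\newcommand{\hh}{\tilde h}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title[Very fast diffusion with non-radial tails]{Extinction profile of solutions to very fast diffusion with non-radial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\dv(u^{m-1}\nabla u)$ in $\R^n$, for $0\le m<(n-2)/n$, with bounded data which decay like $A(x/|x|)\,|x|^{-2/(1-m)}$. For constant $A$, suitably trapped solutions are known to vanish with a Barenblatt profile. We show that this holds for every smooth positive $A$ if and only if $m>(n-3)/(n+1)$. Logarithmic diffusion in $\R^3$ lies exactly on the threshold. In that case the tail evolves by the Ricci flow on the two-sphere, and the rescaled solution converges to a member of a four-parameter family of self-similar profiles, which are in general not radial. When the relative mass is finite we also remove the usual upper bound on the data, and find that the limit is a self-similar profile plus a Dirac mass.
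\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eqn-u}
\begin{cases}
u_t=\dv(u^{m-1}\nabla u) & \mbox{in } \R^n\times(0,T)\\
u(x,0)=u_0(x) & x\in\R^n
\end{cases}
\end{equation}
in the {\em very fast diffusion} range $n\ge3$, $0\le m<(n-2)/n$. This range contains the conformally flat Yamabe flow, $m=(n-2)/(n+2)$, and the logarithmic diffusion equation $u_t=\Delta\log u$. Set
$$q=\frac1{1-m},\qquad \kappa=2n-4q>0,\qquad m_*=\frac{n-4}{n-2},\qquad m_\sharp=\frac{n-3}{n+1}.$$

The decay $|x|^{-2q}$ is the borderline power for extinction in finite time, see \cite{V}. To examine a solution near a time $T$ one uses the variables
\begin{equation}\label{eqn-resc}
\tu(y,\tau)=e^{2nq\tau}\,u(e^{2q\tau}y,t),\qquad e^{-\kappa\tau}=\kappa\,(T-t).
\end{equation}
They preserve integrals in space and turn \eqref{eqn-u} into
\begin{equation}\label{eqn-tu}
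\tu_\tau=\dv\,(\tu^{m-1}\nabla\tu+2q\,y\,\tu).
\end{equation}
The {\em Barenblatt profiles} $B_k(y)=(|y|^2+k)^{-q}$, $k\ge0$, are steady states of \eqref{eqn-tu}.

Daskalopoulos and Sesum \cite{DS}, and Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez \cite{BBDGV}, proved that if $\tu$ starts between two bounded Barenblatt profiles, then it converges to one of them. For $m\le m_*$, where differences of these profiles are not integrable, they impose a further condition at infinity. Hui and Kim \cite{HK} treated the logarithmic equation. Rates of convergence are found in \cite{BGV,BDGV,FVWY}, and other extinction rates, caused by slowly decaying corrections to the tail, in \cite{FVW}.

In all of these results the leading term of $u_0$ at infinity is radial. The general tail with the same decay is
\begin{equation}\label{eqn-tail}
u_0(x)\sim A(\theta)\,|x|^{-2q},\qquad \theta=x/|x|.
\end{equation}
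Jin and Xiong \cite{JX} studied, for $m>0$, data which are exactly homogeneous; see also \cite{FMTY}. Such solutions are singular at the origin up to their extinction time, so they do not give the profile of a bounded solution. To our knowledge that profile has not been determined for any non-constant $A$. Our aim is to decide when it is a Barenblatt profile, and to find what replaces it for logarithmic diffusion in $\R^3$.

Let $A$ be smooth and positive on the unit sphere $S=S^{n-1}$, and let $\phi(s)=\int_1^s\sigma^{m-1}d\sigma$. The function $H(x,t)=U(\theta,t)\,|x|^{-2q}$ solves the equation in \eqref{eqn-u} when
\begin{equation}\label{eqn-U}
U_t=\Delta_S\,\phi(U)-q\kappa\,U^m,\qquad U(\cdot,0)=A.
\end{equation}
{\em From now on $T$ is the extinction time of $U$}, see Lemma \ref{lem-U}. We take $u_0$ positive, continuous and bounded, write
$$u_0(x)^{m-1}=A(\theta)^{m-1}|x|^2+K_0(x),$$
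and consider the two conditions
\begin{align}
\sup_{\R^n}K_0&<\infty,\label{eqn-H1}\\
\inf_{\R^n}K_0&>0.\label{eqn-H2}
\end{align}
For constant $A$ they are exactly the trapping hypothesis of \cite{DS,BBDGV}. Under \eqref{eqn-H1} there is a unique classical solution with
\begin{equation}\label{eqn-class}
c\,(1+|x|^2)^{-q}\le u(x,t)\le C
\end{equation}
on each compact subinterval of $[0,T)$, and $u$ will always denote this solution. If \eqref{eqn-H2} holds as well, then $u<H$, so $u$ vanishes at time $T$.

\begin{thm}\label{Mth1} (Above the threshold) Let $m>m_\sharp$ and assume \eqref{eqn-H1} and \eqref{eqn-H2}. If $m\le m_*$, assume also that $K_0(r\theta)$ converges uniformly on $S$ as $r\to\infty$. Then there is $k>0$ such that
$$\tu(\cdot,\tau)/B_k\to1\qquad\mbox{uniformly on $\R^n$, as }\tau\to\infty.$$
If $m>m_*$, then $k$ is determined by $\int(B_0-B_k)\,dy=\int(H(\cdot,0)-u_0)\,dx$.
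\end{thm}

For $n=3$ this covers every exponent except $m=0$. To state the result in that case, put
\begin{equation}\label{eqn-Pb}
P_b(\theta)=\big(\sqrt{1+|b|^2}-b\cdot\theta\big)^2,\qquad H_b(y)=\big(|y|^2P_b(\theta)\big)^{-q},\qquad b\in\R^n.
\end{equation}

\begin{thm}\label{Mth2} (Logarithmic diffusion in $\R^3$) Let $n=3$ and $m=0$.

\noindent i. For every $b\in\R^3$ and $D>0$ there is a unique smooth solution $V=V_{b,D}$ of
$$\Delta\log V+2\,\dv(yV)=0\qquad\mbox{in }\R^3$$
which is comparable to $(1+|y|^2)^{-1}$ and satisfies $H_b-V\in L^1(\R^3)$, $\int(H_b-V)\,dy=D$. Moreover $V/H_b\to1$ at infinity.

\noindent ii. Assume \eqref{eqn-H1} and \eqref{eqn-H2}. Then $T=\frac1{8\pi}\int_SA$, and $\tu(\cdot,\tau)/V_{b,D}\to1$ uniformly on $\R^3$. Here $D=\int(H(\cdot,0)-u_0)\,dx$, and $P_b^{-1}g_S$ is the limit of the Ricci flow starting from $A\,g_S$, normalized to area $4\pi$, where $g_S$ is the round metric.
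\end{thm}

The profile $V_{b,D}$ is radial only for $b=0$, when it is a Barenblatt profile. Since the Ricci flow commutes with the M\"obius group, every $b$ occurs, and $b\neq0$ for a dense set of tails $A$.

For $m=m_\sharp$ and any $n\ge3$, direct substitution shows that $H_b$ is a steady state of \eqref{eqn-tu}. If $A=P_b^{-q}$ with $b\ne0$ and \eqref{eqn-H2} holds, then $\tu\le H_b$. This excludes a Barenblatt limit, because $\max P_b>1$. Below the threshold the radial tail is unstable.

\begin{thm}\label{Mth3} (Below the threshold) Let $m<m_\sharp$ and assume \eqref{eqn-H1} and \eqref{eqn-H2}. Let $\theta^*$ be the reflection of $\theta$ in $\{\theta_1=0\}$. Suppose that $A(\theta)-A(\theta^*)$ is non-negative on $\{\theta_1>0\}$ and not identically zero. Then
$$\liminf_{\tau\to\infty}\ \min_{\theta\in S}\ \sup_{r>0}\ r^{2q}\,\tu(r\theta,\tau)\le\Big(\frac{n-1+mq\kappa}{q\kappa}\Big)^q<1.$$
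In particular $\tu$ does not converge, locally uniformly away from the origin, to any $B_k$.
\end{thm}

This applies to a $C^1$-neighborhood of $A=1+\varepsilon\theta_1$, for every $0<\varepsilon<1$. Thus the range $m>m_\sharp$ in Theorem \ref{Mth1} is sharp in every dimension. We do not identify the profile for $n\ge4$ and $m\le m_\sharp$.

Examples in \cite{DS} show that a solution may outlive its tail when \eqref{eqn-H2} is dropped. The last theorem describes such solutions as $t\to T$. For $D\ge0$, let $V_D$ be the profile $B_k$ with $\int(B_0-B_k)=D$. In the case $n=3$, $m=0$ let instead $V_D=V_{b,D}$ and $V_0=H_b$, with $b$ as in Theorem \ref{Mth2}.

\begin{thm}\label{Mth4} (No upper bound) Let $m>\max(m_\sharp,m_*)$, or let $n=3$ and $m=0$. Assume \eqref{eqn-H1} and $u_0-H(\cdot,0)\in L^1(\R^n)$. Then the limits
$$D=\lim_{t\to T}\int(H-u)_+\,dx,\qquad M=\lim_{t\to T}\int(u-H)_+\,dx$$
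exist, $D-M=\int(H(\cdot,0)-u_0)\,dx$, and $\tu(\cdot,\tau)\to V_D+M\delta_0$ in the sense of Radon measures. Away from the origin the convergence holds in $L^1_{loc}$.
\end{thm}

The proofs compare $u$ with the time dependent singular solution $H$, rather than with a steady state. The threshold comes from the angular equation \eqref{eqn-U}, whose rescaled linearization is $\Delta_S+\kappa$; indeed $\kappa<n-1$ exactly when $m>m_\sharp$. In Theorem \ref{Mth2} we have no explicit steady states to trap the solution. We construct barriers adapted to the limiting metric on $S^2$, and then classify the eternal limits by the $L^1$ method of Osher and Ralston \cite{OR}, which is also used in \cite{DS,HK}.

\section{Preliminaries}\label{sec-prelim}

We gather here the comparison tools and the facts about \eqref{eqn-U} that are needed later. We write $r=|y|$. The rescaling \eqref{eqn-resc} of $H$ is $\tH=\tU\,r^{-2q}$, where $\tU=e^{q\kappa\tau}U$ solves
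\begin{equation}\label{eqn-tU}
\tU_\tau=\Delta_S\,\phi(\tU)+q\kappa\,(\tU-\tU^m).
\end{equation}
We shall also use the pressures
$$P=\tU^{m-1},\qquad \hh=\tH^{m-1}=r^2P,\qquad \tp=\tu^{m-1}.$$
Both $\tp$ and $\hh$ solve
\begin{equation}\label{eqn-p}
p_\tau=p\,\Delta p-q\,|\nabla p|^2+2q\,y\cdot\nabla p-2n\,p.
\end{equation}
Since $2q<n$, the function $H$ is locally integrable and is a distributional solution on all of $\R^n$. Finally, $m>m_*$ is equivalent to $2q+2>n$.

\subsection{The $L^1$ contraction.}

\begin{lem}\label{lem-L1}
Let $u_1$ be a subsolution and $u_2$ a supersolution of $u_t=\Delta\phi(u)$. Assume that each of them either equals $H$, or satisfies \eqref{eqn-class} and has locally bounded derivatives $u_t$, $D^2u$.

\noindent i. The quantity $\int(u_1-u_2)_+\,dx$ is non-increasing. In particular the comparison principle holds.

\noindent ii. If both are solutions and $u_1-u_2$ is integrable, then $\int(u_1-u_2)\,dx$ is constant.

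\noindent iii. Suppose that both are smooth solutions, that $\int(u_1-u_2)\,dx=0$, and that $\int|u_1-u_2|\,dx$ is finite and constant on a time interval. Then $u_1=u_2$ on that interval.
\end{lem}

\begin{proof}
Let $w=u_1-u_2$ and write $\phi(u_1)-\phi(u_2)=\alpha w$, so that $0\le\alpha\le C(1+|x|^2)$. By Kato's inequality, $\mu=\Delta(\alpha w_+)-\partial_tw_+$ is a non-negative measure. The weight $\chi_R=(1+|x|^2/R^2)^{-n}$, $R\ge1$, satisfies
$$\alpha\,|\Delta\chi_R|\le C\,\frac{1+|x|^2}{R^2+|x|^2}\,\chi_R\le C\chi_R.$$
If $w_+(s)$ is integrable, Gronwall's inequality bounds $\int w_+(t)\chi_R$ independently of $R$ for $t>s$. Letting $R\to\infty$, dominated convergence then gives
$$\int w_+(t)\,dx+\mu(\R^n\times(s,t))=\int w_+(s)\,dx.$$
This proves (i), and the same computation for $w$ proves (ii). In case (iii), $\int w_+$ is constant, so $\mu=0$. Then $w_+$ is a non-negative solution of a linear parabolic equation with smooth coefficients. By the strong maximum principle, at each time it is either identically zero or everywhere positive. Since $\int w=0$, we get $w=0$.
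\end{proof}

The lemma carries over to \eqref{eqn-tu} through \eqref{eqn-resc}.

\subsection{Evolution of the tail.}

\begin{lem}\label{lem-U}
There is $T<\infty$ such that \eqref{eqn-U} has a smooth positive solution on $[0,T)$, and $\int_SU\to0$ as $t\to T$. Moreover $\int_S\tU\le|S|$. If $m>0$, then $\min_SU^m\ge c\int_SU^m$ on $[T/2,T)$.
\end{lem}

\begin{proof}
Let $T$ be the maximal time of smooth positive existence. Comparison with solutions independent of $\theta$ gives $U\le C$ and $T<\infty$. Comparison with $\lambda^qU(\cdot,t/\lambda)$, $\lambda>1$, gives the Aronson--B\'enilan inequality $U_t\le qU/t$.

Let $t\ge T/2$. If $m>0$, we obtain $\Delta_SU^m\le CU^m$, and the weak Harnack inequality gives the last assertion. If $m=0$, then $f=\log U$ satisfies $\Delta_Sf\le C$. Hence $f-\bar f\ge-C$ and $\|f-\bar f\|_{L^1}\le C$, where the bar denotes the average on $S$.

If the decreasing function $\bar U$ had a positive limit, then $U\ge c$ would hold on sets of measure at least $c$. In both cases $U$ would be bounded away from zero, contradicting the maximality of $T$. So $\bar U\to0$. By Jensen's inequality $(\bar U^{1-m})_t\ge-\kappa$. Therefore $\bar U^{1-m}\le\kappa(T-t)$, which is the bound on $\int_S\tU$.
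\end{proof}

Convergence of the angular equation above the threshold is due to Jin and Xiong \cite{JX}. We recall the argument, which follows Berryman and Holland \cite{BH}, in our normalization.

\begin{prop}\label{prop-sphere}
If $m>m_\sharp$, then $\|P(\cdot,\tau)-1\|_{C^2(S)}\le Ce^{-\delta\tau}$ for some $\delta>0$.
\end{prop}

\begin{proof}
Set $N=\int_SU^{m+1}$ and $E=\int_S(m^{-1}|\nabla U^m|^2+q\kappa\,U^{2m})$. Then $N'=-(m+1)E$, and by the Cauchy--Schwarz inequality
$$E'=-2m\int_SU^{m-1}U_t^2\le-2m\,E^2/N.$$
Thus $EN^{-2m/(m+1)}$ is non-increasing. It is bounded away from zero by the Sobolev inequality, since $m>m_\sharp$ says that the exponent $1+1/m$ is subcritical on $S$. As $N\to0$, it follows that $N^{(1-m)/(1+m)}$ is comparable to $T-t$. Equivalently, $c\le\int_S\tU^{m+1}\le C$.

Since $m+1>(n-1)(1-m)/2$, the $L^{m+1}$--$L^\infty$ smoothing estimate (Moser iteration, as in \cite{DKV}) gives $\tU\le C$. Lemma \ref{lem-U} then gives $\tU\ge c$, so the orbit is precompact in $C^\infty(S)$.

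The functional $\frac12E-\frac{mq\kappa}{m+1}N$, evaluated on $\tU$, has derivative $-m\int_S\tU^{m-1}\tU_\tau^2$. Hence every limit point $v$ of $\tU^m$ solves
$$-\Delta_Sv+\lambda v=\lambda v^{1/m},\qquad\lambda=mq\kappa.$$
By Bidaut-V\'eron and V\'eron \cite{BVV}, positive solutions of this subcritical equation are constant if $(1/m-1)\lambda\le n-1$. Here $(1/m-1)\lambda=\kappa<n-1$, so $\tU\to1$. The eigenvalues $\kappa-j(j+n-2)$, $j\ge0$, of the linearization of \eqref{eqn-tU} at $1$ are all non-zero. The convergence is therefore exponential, by the saddle point theorem \cite[Chapter 9]{L}.
\end{proof}

If $n=3$ and $m=0$, then $q=1$, $\kappa=2$, and \eqref{eqn-U} reads $U_t=\Delta_S\log U-2$. This is the Ricci flow of the metric $Ug_S$. Its area is $8\pi(T-t)$, so $\tU g_S$ is the normalized Ricci flow of area $4\pi$. The conformal metrics of curvature one are the metrics $P_b^{-1}g_S$. The convergence theorem on the two-sphere thus takes the following form.

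\begin{thm}[Hamilton \cite{H}, Chow \cite{Ch}; see also \cite{St}]\label{thm-HC}
If $n=3$ and $m=0$, there is $b\in\R^3$ such that $P(\cdot,\tau)\to P_b$ in $C^\infty(S)$. In particular, the Gauss curvature $\mathcal K$ of $\tU g_S$ tends to $1$ uniformly.
\end{thm}

\subsection{Barriers and existence.}
The function $\hh$ is $C^{1,1}$ in $y$, and $\Delta\hh=\Delta_SP+2nP$. Set
$$\omega(\tau)=\sup_{\R^n}|\Delta\hh-2n|.$$
Inserting $\hh+k(\tau)$ in \eqref{eqn-p} leaves the remainder $k'-(\Delta\hh-2n)k$. Consequently, if $k_\pm>0$ solve $k_\pm'=\pm\omega k_\pm$, then
\begin{equation}\label{eqn-barriers}
(\hh+k_+)^{-q}\mbox{ is a subsolution and }(\hh+k_-)^{-q}\mbox{ is a supersolution of \eqref{eqn-tu}.}
\end{equation}
Assume \eqref{eqn-H1}. We solve Dirichlet problems on expanding balls, with the subsolution above as a lower barrier and $\sup u_0$ as an upper barrier for $u$. In the limit we obtain a solution satisfying \eqref{eqn-class}, which is unique by Lemma \ref{lem-L1}. Define
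$$K=\tp-\hh.$$
By comparison, $K$ is bounded above on bounded intervals of $\tau$. If \eqref{eqn-H2} also holds, then for $\tau\ge\tau_1$
\begin{equation}\label{eqn-Kbd}
0<e^{-\int_{\tau_1}^\tau\omega}\,\inf K(\cdot,\tau_1)\le K(y,\tau)\le e^{\int_{\tau_1}^\tau\omega}\,\sup K(\cdot,\tau_1).
\end{equation}

\section{Convergence to the Barenblatt Profile}\label{sec-bar}

In this section we prove Theorem \ref{Mth1}, whose hypotheses are in force throughout.

\subsection{Compactness}
By Proposition \ref{prop-sphere}, $\omega$ decays exponentially. Hence \eqref{eqn-Kbd} shows that $c\le K\le C$, and that $\sup K(\cdot,\tau)$ and $\inf K(\cdot,\tau)$ have limits as $\tau\to\infty$. Subtracting the equations for $\tp$ and $\hh$, we find
\begin{equation}\label{eqn-K}
K_\tau=\mathcal LK+(\Delta\hh-2n)K,\qquad \mathcal L=\tp\,\Delta+q\,(2y-2\nabla\hh-\nabla K)\cdot\nabla.
\end{equation}
Equation \eqref{eqn-p} is invariant under $p\mapsto\lambda^{-2}p(\lambda y,\tau)$, and $\tp$ is comparable to $1+r^2$. Interior estimates on the unit ball and on dyadic annuli therefore give scale invariant bounds on all derivatives of $\tp$ for large $\tau$. Applied next to the linear equation \eqref{eqn-K}, they give $|\nabla K|\le C/(1+r)$ and the following.

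\begin{lem}\label{lem-limit}
Let $\tau_j\to\infty$, and let either $\lambda_j\equiv1$ or $\lambda_j\to\infty$. A subsequence of $K(\lambda_jy,\tau_j+\tau)$ converges locally uniformly to a function $K_\infty$, on $\R^n\times\R$ in the first case and on $(\R^n\setminus\{0\})\times\R$ in the second. If $K_\infty$ attains its supremum or its infimum at time $0$, then $K_\infty(\cdot,0)$ is constant.
\end{lem}

\begin{proof}
The estimates above give compactness. Since $\omega\to0$, the limit solves a locally uniformly parabolic equation with no zero order term. The strong maximum principle applies to it.
\end{proof}

\subsection{Identification of the limit}

\begin{prop}\label{prop-int}
If $m>m_*$, then $K\to k$ locally uniformly, with $k$ as in Theorem \ref{Mth1}. Moreover $\tH-\tu\to B_0-B_k$ in $L^1(\R^n)$.
\end{prop}

\begin{proof}
Let $a=(2q+2-n)/2>0$. Since $y\cdot\nabla\hh=2\hh$,
$$\mathcal L\,r^a=\big[a(a+n-2)P+2qa(1-2P)+O(r^{-2})\big]\,r^a.$$
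The bracket tends to $-a^2$ as $r,\tau\to\infty$. Fix $R$ so that $\mathcal Lr^a\le-\frac12a^2r^a$ for $r\ge R$ and large $\tau$. The last term in \eqref{eqn-K} is bounded by $C\omega$. For $\tau_1$ large and $\tau\ge\tau_1$, the maximum principle on $\{r>R\}$ therefore gives
$$K(y,\tau)\le\sup_{|z|\le R,\ \sigma\ge\tau_1}K(z,\sigma)+C\int_{\tau_1}^\infty\omega+C\,e^{-a^2(\tau-\tau_1)/2}\,r^a.$$
Put $\bar k=\limsup_{\tau\to\infty}\max_{r\le R}K$. The last inequality shows that every limit in Lemma \ref{lem-limit} with $\lambda_j\equiv1$ satisfies $K_\infty\le\bar k$. If the times $\tau_j$ realize the upper limit, then $K_\infty$ attains $\bar k$ at time $0$, so $K_\infty(\cdot,0)\equiv\bar k$.

Now $0\le\tH-\tu\le Cr^{-2q}\min(1,r^{-2})$, and this bound is integrable. By Lemma \ref{lem-L1} and dominated convergence,
$$\int(H(\cdot,0)-u_0)\,dx=\int(B_0-B_{\bar k})\,dy.$$
The right side is a positive multiple of $\bar k^{\,n/2-q}$, so $\bar k=k$. The same argument applies to $\liminf_{\tau\to\infty}\min_{r\le R}K$. As $R$ may be taken arbitrarily large, $K\to k$ locally uniformly. The $L^1$ convergence follows by domination.
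\end{proof}

When $m\le m_*$ the relative mass is infinite, and $k$ is selected at spatial infinity.

\begin{lem}\label{lem-G}
Let $m\le m_*$. For each $\tau$, the limit $G(\theta,\tau)=\lim_{r\to\infty}K(r\theta,\tau)$ exists uniformly on $S$. As $\tau\to\infty$, $G$ converges uniformly to a constant $k>0$.
\end{lem}

\begin{proof}
As $\lambda\to\infty$, the functions $K(\lambda y,\tau)$ are bounded and solve equations which are locally uniformly parabolic on $\R^n\setminus\{0\}$. Their initial values converge locally uniformly to a continuous function of $\theta$. They are thus locally equicontinuous up to the initial time. Every limit is a bounded solution of
$$G_\tau=\hh\,\Delta G+2q\,(y-\nabla\hh)\cdot\nabla G+(\Delta\hh-2n)\,G.$$
In the coordinates $(\log r,\theta)$ this equation is uniformly parabolic, with bounded coefficients independent of $r$. Bounded solutions of its Cauchy problem are unique. Hence the limit exists and is independent of $r$, so that
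$$G_\tau=P\,\Delta_SG-2q\,\nabla_SP\cdot\nabla_SG+(\Delta\hh-2n)\,G.$$
Since $e^{-\int\omega}\max_SG$ is non-increasing, $\max_SG$ has a limit $k\ge c$. Any limit of time translates of $G$ solves the heat equation on $S$ and has maximum $k$ at all times. It is therefore equal to $k$.
\end{proof}

\begin{prop}\label{prop-nonint}
If $m\le m_*$, then $K\to k$ uniformly on $\R^n$, with $k$ as in Lemma \ref{lem-G}.
\end{prop}

\begin{proof}
Suppose that $\bar k=\lim_{\tau\to\infty}\sup K>k$. Take $\tau_1$ large, and let $k_+$ be as in \eqref{eqn-barriers} with $k_+(\tau_1)=(k+\bar k)/2$. Then $k_+(\infty)<\bar k$. By Lemma \ref{lem-G}, $K(\cdot,\tau_1)<k_+(\tau_1)$ outside a ball. Applying Lemma \ref{lem-L1}(i) to $(\hh+k_+)^{-q}$ and $\tu$, we obtain
\begin{equation}\label{eqn-excess}
\int(K-k_+)_+\,(1+r)^{-2q-2}\,dy\le C\qquad\mbox{for all }\tau\ge\tau_1.
\end{equation}
Choose $\tau_j\to\infty$ and $y_j$ with $K(y_j,\tau_j)\to\bar k$. After passing to a subsequence, take $\lambda_j=1$ if $y_j$ is bounded, and $\lambda_j=|y_j|\to\infty$ otherwise. By Lemma \ref{lem-limit}, $K(\lambda_jy,\tau_j)\to\bar k$ uniformly on $\{1\le r\le R\}$, for each $R$. Because $2q+2\le n$, the integral in \eqref{eqn-excess} at time $\tau_j$ is then at least $c\log R$ for large $j$, with $c>0$ independent of $R$. This is impossible for large $R$. The supersolution in \eqref{eqn-barriers} gives $\lim_{\tau\to\infty}\inf K\ge k$ in the same way.
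\end{proof}

\subsection{Proof of Theorem \ref{Mth1}}
We have
$$\Big|\frac{\tp}{r^2+k}-1\Big|\le|P-1|+\frac{|K-k|}{r^2+k}.$$
The first term tends to zero by Proposition \ref{prop-sphere}. The second tends to zero uniformly, since $K$ is bounded and converges to $k$ locally uniformly by Propositions \ref{prop-int} and \ref{prop-nonint}. As $\tu=\tp^{-q}$, the theorem follows. \qed

\section{Logarithmic Diffusion in $\R^3$}\label{sec-log}

Here $n=3$, $m=0$, and \eqref{eqn-H1}, \eqref{eqn-H2} hold. Let $b$ be given by Theorem \ref{thm-HC}. If $b\ne0$, then $\omega$ does not tend to zero, and \eqref{eqn-Kbd} gives no bound that is uniform in $\tau$. We work instead with
$$\psi=\log(\tH/\tu)>0,\qquad g=\tH-\tu>0,\qquad \int_{\R^3} g\,dy=D.$$
Since $\Delta\log\tH=-2\mathcal K\tH$, for $y\neq0$ we have
\begin{equation}\label{eqn-psi}
\psi_\tau=e^\psi P\,r^2\Delta\psi+2\,y\cdot\nabla\psi+2\mathcal K\,(e^\psi-1).
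\end{equation}
By \eqref{eqn-Kbd}, on bounded intervals of $\tau$ we have $\psi=O(r^{-2})$ at infinity and $\psi=-2\log r+O(1)$ at the origin. All constants below are independent of $\tau$.

\subsection{Uniform bounds}
The first estimate uses the time integrated potential of Herrero and Pierre \cite{HP} together with the Aronson--B\'enilan inequality, as in \cite{DS,HK}.

\begin{lem}\label{lem-lower}
For large $\tau$ we have $\psi\le Cr^{-1/3}$ on $\{r\ge1\}$, and $\tu\ge c\,(1+r^2)^{-1}$ on $\R^3$.
\end{lem}

\begin{proof}
Let $\Gamma=1/(4\pi|x|)$. For $T/2\le s<t<T$, the function $z=\int_s^t\log(H/u)\,dt'$ vanishes at infinity and satisfies $\Delta z=(H-u)(t)-(H-u)(s)$ in the sense of distributions. Hence
$$z(x)\le\Gamma*(H-u)(\cdot,s)(x)=2(T-s)\,\big(\Gamma*g(\cdot,\tau)\big)(y),$$
where $(y,\tau)$ corresponds to $(x,s)$. Split the last convolution into the ball of radius $r/2$ about $y$ and its complement. As $g\le\tH\le Cr^{-2}$, we find
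$$\Gamma*g\le C\,D^{2/3}(r^{-2})^{1/3}+C\,D\,r^{-1}\le Cr^{-2/3}\qquad\mbox{for }r\ge1.$$

Comparison with $\lambda u(x,t/\lambda)$, $\lambda>1$, gives $\partial_t\log u\le1/t$. Also $\partial_t\log H=-\mathcal K/(T-t)$, and $\mathcal K$ is bounded. Take $t=s+\eta(T-s)$ with $0<\eta\le1/2$. On $[s,t]$ the function $\log(H/u)(x,\cdot)$ is then at least $\psi(y,\tau)-C\eta$. Therefore
$$\psi(y,\tau)\le C\eta+C\eta^{-1}r^{-2/3}.$$
The choice $\eta=r^{-1/3}/2$ proves the first assertion, and the second for $r\ge1$. Positive constants are subsolutions of \eqref{eqn-tu}, so the lower bound extends to the unit ball.
\end{proof}

This decay is too slow to keep the mass of $g$ from escaping to infinity. To improve it, we use the fact that the limiting metric has area $4\pi$. It allows us to solve $\Delta_S\chi=P_b^{-1}-1$ on $S$. For small $a>0$ define the positive functions
\begin{equation}\label{eqn-Z}
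Z_+=r^{a}\,(1+a\chi),\qquad Z_-=r^{-1-a}\,(1+a\chi).
\end{equation}
Both radial factors satisfy $r^2\Delta f=a(a+1)f$. Hence, uniformly on $\R^3\setminus\{0\}$,
\begin{equation}\label{eqn-DZ}
P_b\,r^2\Delta Z_\pm=\big(a+O(a^2)\big)\,Z_\pm.
\end{equation}

\begin{lem}\label{lem-tight}
There is $a>0$ such that $g\le C\min(r^{-2},r^{-3-a})$ for large $\tau$.
\end{lem}

\begin{proof}
Read \eqref{eqn-psi} as the linear equation $\psi_\tau=c_1r^2\Delta\psi+2y\cdot\nabla\psi+c_0\psi$. By Theorem \ref{thm-HC} and Lemma \ref{lem-lower}, $c_1\to P_b$ and $c_0\to2$ uniformly as $r,\tau\to\infty$. By \eqref{eqn-DZ},
$$c_1r^2\Delta Z_-+2y\cdot\nabla Z_-+c_0Z_-=\big(a-2(1+a)+2+O(a^2)+o(1)\big)\,Z_-.$$
Fix $a\in(0,1)$ small. The right side is then negative for $r\ge R$ and $\tau\ge\tau_1$, provided $R$ and $\tau_1$ are large. The function $\psi$ is bounded in this region, and $\psi(\cdot,\tau_1)=O(r^{-2})$. The maximum principle gives $\psi\le CZ_-$ there. We conclude from $g\le\tH\min(1,\psi)$.
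\end{proof}

\begin{lem}\label{lem-upper}
For large $\tau$ we have $\tu\le C(1+r^2)^{-1}$ on $\R^3$.
\end{lem}

\begin{proof}
Since $\tu\le\tH\le Cr^{-2}$, only a bound near the origin is needed.

First, $\psi$ is bounded away from zero on $\{r=1\}$ for large $\tau$. Suppose instead that its minimum there tends to zero along $\tau_j\to\infty$. Away from the origin $\tu$ is locally bounded above and below. So a subsequence of $\psi(\cdot,\tau_j+\cdot)$ converges to a non-negative solution of \eqref{eqn-psi}, with $P=P_b$ and $\mathcal K=1$, which has a zero at time $0$. By the strong maximum principle it vanishes identically at that time. Lemma \ref{lem-tight} then gives $\int g(\cdot,\tau_j)\to0$, whereas this integral equals $D>0$.

Fix $\tau_1$ large, so that $\mathcal K\ge1/2$ for $\tau\ge\tau_1$, and consider $\underline\psi=\beta-\gamma\log r$ on $\{0<r\le1\}$. For small $\beta,\gamma>0$ it lies below $\psi$ at $\tau=\tau_1$ and on $\{r=1\}$. It also lies below $\psi$ near the origin, on each bounded time interval. The right side of \eqref{eqn-psi}, evaluated at $\underline\psi$, is
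$$-\gamma Pe^{\underline\psi}-2\gamma+2\mathcal K(e^{\underline\psi}-1)\ge e^{\underline\psi}\,\big(1-e^{-\beta}-\gamma(P+2)\big).$$
This is non-negative if $\gamma$ is small in terms of $\beta$. By comparison $\psi\ge\underline\psi$, so $r^2\tu\le Cr^\gamma$ for $r\le1$ and $\tau\ge\tau_1$.

Choose $r_0$ so that $r^2\tu\le1/2$ for $r\le r_0$ and $\tau\ge\tau_1$. Then choose $0<k\le r_0^2$ with $2k\sup\tu(\cdot,\tau_1)\le1$. We have $\tu\le B_k$ on the parabolic boundary of $\{r<r_0\}\times(\tau_1,\infty)$, and hence in its interior.
\end{proof}

\subsection{Eternal limits}
Let $\mathcal E$ be the set of all locally smooth limits of $\tu(\cdot,\tau_j+\cdot)$ on $\R^3\times\R$, with $\tau_j\to\infty$. By the last three lemmas and interior estimates, every such sequence has a convergent subsequence. The set $\mathcal E$ is compact and invariant under time translations. Each $W\in\mathcal E$ solves \eqref{eqn-tu} and satisfies
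\begin{equation}\label{eqn-W}
c\le(1+r^2)\,W\le C,\qquad 0\le H_b-W\le C\min(r^{-2},r^{-3-a}),
\end{equation}
as well as $\int(H_b-W)\,dy=D$ at every time.

\begin{prop}\label{prop-eternal}
The set $\mathcal E$ consists of a single steady state.
\end{prop}

\begin{proof}
By \eqref{eqn-W}, the distance $\int|W_1-W_2|(y,0)\,dy$ is continuous on $\mathcal E\times\mathcal E$. Choose a pair which maximizes it. At negative times their distance is at least this maximum, by Lemma \ref{lem-L1}(i). It is also at most this maximum, by translation invariance. Since $\int(W_1-W_2)\,dy=0$, Lemma \ref{lem-L1}(iii) shows that the maximum is zero. Thus all elements of $\mathcal E$ agree at time $0$. Applied to time translates, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{Mth2}}
Two steady states as in (i), with the same $b$ and $D$, coincide by Lemma \ref{lem-L1}(iii). Proposition \ref{prop-eternal} provides one for each pair $(b,D)$ that arises from some $u_0$, and \eqref{eqn-W} gives its behavior at infinity. The choice $A=P_b^{-1}$ realizes any given $b$. The dilation
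\begin{equation}\label{eqn-dil}
V_{b,\lambda D}(y)=\lambda^{-2}\,V_{b,D}(y/\lambda)
\end{equation}
then realizes every $D>0$. This proves (i).

The value of $T$ was found before Theorem \ref{thm-HC}. By Proposition \ref{prop-eternal}, $\tu\to V_{b,D}$ locally uniformly. Furthermore
$$\frac{\tu}{V_{b,D}}=e^{-\psi}\,\frac{P_b}{P}\,\frac{H_b}{V_{b,D}},$$
and each factor tends to $1$ as $r,\tau\to\infty$. This proves (ii). For later use we note that $\tH-\tu\to H_b-V_{b,D}$ in $L^1(\R^3)$, by Lemma \ref{lem-tight}. \qed

\section{Further Behavior}\label{sec-further}

It remains to treat the exponents below the threshold, and the data which violate \eqref{eqn-H2}.

\subsection{Proof of Theorem \ref{Mth3}}
We use Alexandrov's reflection. Both $\tU(\theta,\tau)$ and $\tU(\theta^*,\tau)$ solve \eqref{eqn-tU} on the hemisphere $\{\theta_1>0\}$, and they agree on its boundary. They therefore remain ordered. Since $\phi'(s)=s^{m-1}$, on this hemisphere
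$$0\le\phi(\tU(\theta))-\phi(\tU(\theta^*))\le\big(\max_SP\big)\,\big(\tU(\theta)-\tU(\theta^*)\big).$$
Let $I(\tau)=\int_S\tU\,\theta_1$, which is positive initially. We have $\Delta_S\theta_1=-(n-1)\theta_1$ and $\tU^m=1+m\phi(\tU)$. Hence
\begin{align*}
I'&=q\kappa\,I-(n-1+mq\kappa)\int_S\phi(\tU)\,\theta_1\\
&\ge\big(q\kappa-(n-1+mq\kappa)\max_SP\big)\,I.
\end{align*}
By Lemma \ref{lem-U}, $I$ is bounded, so it cannot grow exponentially. This forces
$$\limsup_{\tau\to\infty}\max_SP\ge\frac{q\kappa}{n-1+mq\kappa}.$$
The right side exceeds $1$, because $q\kappa-mq\kappa=\kappa>n-1$. The stated inequality now follows from $r^{2q}\tu\le P^{-q}$. It rules out convergence to $B_k$, since $r^{2q}B_k\to1$ as $r\to\infty$. \qed

\subsection{Solutions which exceed $H$}
Assume now the hypotheses of Theorem \ref{Mth4}. By Lemma \ref{lem-L1}, the functions
$$D(t)=\int(H-u)_+\,dx,\qquad M(t)=\int(u-H)_+\,dx$$
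are non-increasing and their difference is constant. So the limits $D$ and $M$ exist and have the stated difference. We study the two parts of $\tu-\tH$ separately.

\begin{lem}\label{lem-deficit}
As $\tau\to\infty$, $(\tH-\tu)_+\to V_0-V_D$ in $L^1(\R^n)$.
\end{lem}

\begin{proof}
Given $s<T$ and $\varepsilon>0$, let $w$ be the solution on $[s,T)$ with
$$w(\cdot,s)=\min\big(u(\cdot,s),\,(H(\cdot,s)^{m-1}+\varepsilon)^{-q}\big).$$
This datum satisfies \eqref{eqn-H1} and \eqref{eqn-H2}, with tail $U(\cdot,s)$. Put $D'=\int(H-w)\,dx$, which is independent of time. By Proposition \ref{prop-int}, or by the end of Section \ref{sec-log}, $\tH-\tilde w\to V_0-V_{D'}$ in $L^1$. Comparison gives $w\le\min(u,H)$, so for $t\ge s$
$$\int\big|(H-w)-(H-u)_+\big|\,dx=D'-D(t)\le D'-D.$$
Now $D'\to D$ if we let first $\varepsilon\to0$ and then $s\to T$. The profiles $V_{D'}$ with $D'>0$ are dilations of one another, and $\|V_0-V_{D'}\|_{L^1}=D'$. Hence $V_0-V_{D'}$ depends continuously in $L^1$ on $D'\ge0$, and the lemma follows.
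\end{proof}

\begin{lem}\label{lem-excess}
For every $\rho>0$, $\int_{r>\rho}(\tu-\tH)_+\,dy\to0$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
Let $f=(\tu-\tH)_+$. On bounded time intervals $f$ vanishes near the origin. By Kato's inequality,
$$f_\tau\le\Delta(\alpha f)+2q\,\dv(yf),\qquad\mbox{with }0\le\alpha\le\hh.$$
Take $a>0$ small. Let $Z=r^a$ if $m>0$, and let $Z=Z_+$ from \eqref{eqn-Z} if $n=3$, $m=0$. There are $c>0$ and $\tau_1$ such that
$$0\le\hh\,\Delta Z\le(2qa-c)\,Z\qquad\mbox{for }\tau\ge\tau_1.$$
In the first case this holds because $P\to1$ and $a+n-2<2q$. In the second it follows from \eqref{eqn-DZ}.

Let $\Phi(s)=s/(1+s)$, fix $\sigma>\tau_1$, and put $\zeta=\Phi(e^{c(\tau-\sigma)}Z)$. Since $\Phi$ is increasing and concave, and $y\cdot\nabla Z=aZ$, we have
$$\zeta_\tau+\alpha\,\Delta\zeta-2q\,y\cdot\nabla\zeta\le0.$$
The functions $\zeta$ and $r|\nabla\zeta|$ are bounded, $\alpha\le Cr^2$, and $f$ is bounded in $L^1$. We may therefore use $\zeta$ as a test function, after a cutoff at infinity. This gives
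$$\int f(y,\sigma)\,\Phi(Z)\,dy\le\int f(y,\tau_1)\,\Phi(e^{c(\tau_1-\sigma)}Z)\,dy.$$
The right side tends to zero as $\sigma\to\infty$, by dominated convergence. On $\{r>\rho\}$ the weight $\Phi(Z)$ is bounded away from zero, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Mth4}}
Write $\tu=\tH-(\tH-\tu)_++(\tu-\tH)_+$. The first term tends to $V_0$ in $L^1_{loc}(\R^n)$, by Proposition \ref{prop-sphere} or Theorem \ref{thm-HC}. By Lemma \ref{lem-deficit}, the first two terms together tend to $V_D$ in $L^1_{loc}(\R^n)$. The mass of the third tends to $M$, and by Lemma \ref{lem-excess} it concentrates at the origin. This completes the proof. \qed

\end{document}
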